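\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\title{Corank-one isotropy actions and\\ the middle Betti number of a flag manifold}
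\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carlson and He's classification of the compact, connected pairs $(G,K)$ of corank one for which $K$ acts equivariantly formally on $G/K$. By the hard Lefschetz theorem, the question is decided by the middle Betti number of a flag manifold, which can be read from a Dynkin diagram. The classification of homogeneous products of rational spheres is not needed, and we recover it as a by-product.
\end{abstract}

\section{Introduction}

An action of a Lie group $K$ on a space $X$ is \emph{equivariantly formal} if every rational cohomology class of $X$ extends to the Borel construction $X_K$. The condition goes back to Borel~\cite{Bo60} and was named by Goresky, Kottwitz, and MacPherson~\cite{GKM}. For a closed, connected subgroup $K$ of a connected Lie group $G$, the pair $(G,K)$ is called \emph{isotropy-formal} if the left action of $K$ on $G/K$ is equivariantly formal. One may take both groups compact~\cite[Prop.~3.1]{Ca}, and we always do. Equal-rank pairs and generalized symmetric pairs are isotropy-formal~\cite{GN}, the case $K=S^1$ is classified~\cite{Ca}, and there are general algebraic criteria~\cite{ST,CF}.

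Carlson and He~\cite{CH} settled the case of \emph{corank one}, $\operatorname{rk}G-\operatorname{rk}K=1$. They reduce to homogeneous spaces with the rational cohomology of a product of two spheres. They then correct and complete the classifications of these spaces by Kamerich, Kramer, and Wolfrom~\cite{Ka,Kr,Wo}, computing cohomology rings and centralizers case by case. Fok~\cite{Fo} recently found a second route. From a $K$-theoretic regularity theorem for representation rings he deduces that isotropy-formality amounts to the indecomposability of a certain Weyl-invariant product of linear forms, and he obtains the list for simple $G$.

Here we reach the list for all $G$ by comparing two integers, with no $K$-theory, Sullivan models, or calculations with invariant polynomials.

\begin{notation}\label{notation}
Let $(G,K)$ be a compact, connected pair of corank one, with maximal tori $T>S$, and fix an invariant inner product on $\fg$. Let $v\in\ft$ span the line orthogonal to $\fs$, and choose simple roots making $v$ dominant. We write
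\begin{itemize}
\item $W$ for the Weyl group of $G$, $w_0$ for its longest element, and $W_v$ for the stabilizer of $v$;
\item $N=N_G(S)/Z_G(S)=\pi_0N_G(S)$, a group of automorphisms of $\fs$ containing the Weyl group $W_K$ of $K$;
\item $L=Z_G(v)$ and $H_S=[L,L]S$, the largest closed, connected subgroup of $L$ with maximal torus $S$;
\item $h(X)$ for the sum of the Betti numbers of $X$;
\item $p_v(q)=\sum_i\dim H^{2i}(G/L;\R)\,q^i$, and $b$ for the largest coefficient of $p_v$;
\item $\eps=2$ if $-v\in Wv$ and $v$ is not parallel to a root, and $\eps=1$ otherwise.
\end{itemize}
In the Dynkin diagram of $G$, \emph{mark} the simple roots that do not vanish on $v$. The \emph{marked diagram} consists of the components that contain a mark, and is taken up to isomorphism. Thus $(A_4;2)$ is $A_4$ with node $2$ marked, in Bourbaki's numbering.
\end{notation}

\begin{theorem}\label{thm:criterion}
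We have $h(G/H_S)=2b$ and $b\ge\eps$. The pair $(G,K)$ is isotropy-formal if and only if $b=\eps$.
\end{theorem}

Only diagrams with $b\le2$ can therefore occur, and these are easy to list.

\begin{theorem}\label{thm:list}
The pair $(G,K)$ is isotropy-formal if and only if either
\begin{enumerate}
\item the marked diagram is empty or lies in the upper part of Table~\ref{table}, or
\item $v\in[\fg,\fg]$ and the marked diagram lies in the lower part, with the answer ``yes.''
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l}
marked diagram & $(\bar G,\bar H)$ & $p_v$ & isotropy-formal?\\ \hline
$(A_r;1)$, $r\ge1$ & $(\SU(r+1),\SU(r))$ & $[r+1]$ & yes\\
$(B_r;1)$, $r\ge2$ & $(\SO(2r+1),\SO(2r-1))$ & $[2r]$ & yes\\
$(C_r;1)$, $r\ge2$ & $(\Sp(r),\Sp(r-1))$ & $[2r]$ & yes\\
$(G_2;1)$, $(G_2;2)$ & $(G_2,\SU(2))$, two classes & $[6]$ & yes\\ \hline\hline
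$(A_2;1,2)$ & $(\SU(3),\U(1))$ & $[3](1+q)$ & no\\
$(C_2;1,2)$ & $(\Sp(2),\U(1))$ & $[4](1+q)$ & yes\\
$(G_2;1,2)$ & $(G_2,\U(1))$ & $[6](1+q)$ & yes\\
$X\sqcup(A_1;1)$ & $(G'\times\Sp(1),H'\cdot\U(1))$ & $p_X\cdot(1+q)$ & unless $X=(A_r;1)$, $r\ge2$\\
$(A_4;2)$ & $(\SU(5),\SU(2)\times\SU(3))$ & $[5](1+q^2)$ & no\\
$(B_3;2)$ & $(\SO(7),\SU(2)\times\SO(3))$ & $[6](1+q^2)$ & no\\
$(C_3;2)$ & $(\Sp(3),\SU(2)\times\Sp(1))$ & $[6](1+q^2)$ & no\\
$(B_3;3)$, $(C_3;3)$ & $(\Spin(7),\SU(3))$, $(\Sp(3),\SU(3))$ & $[4](1+q^3)$ & yes\\
$(B_4;4)$, $(C_4;4)$ & $(\Spin(9),\SU(4))$, $(\Sp(4),\SU(4))$ & $[8](1+q^3)$ & yes\\
$(D_r;1)$, $r\ge3$ & $(\SO(2r),\SO(2r-2))$ & $[r](1+q^{r-1})$ & yes\\
$(D_5;5)$ & $(\Spin(10),\SU(5))$ & $[8](1+q^3)$ & no\\
$(F_4;1)$, $(F_4;4)$ & $(F_4,\Sp(3))$, $(F_4,\Spin(7))$ & $[12](1+q^4)$ & no
\end{tabular}
\caption{The nonempty marked diagrams with $b=1$ (upper part) and $b=2$ (lower part). Here $[k]=1+q+\dots+q^{k-1}$, and the second and fourth columns assume $v\in[\fg,\fg]$. In the three rank-two rows with two marks, $\U(1)$ is any circle not tangent to a coroot. The diagram $X$ is any entry of the upper part, with pair $(G',H')$ and polynomial $p_X$; in that row $\U(1)<Z_{G'}(H')\times\Sp(1)$ projects nontrivially to both factors. Note that $(A_3;2)=(D_3;1)$ and $(D_4;4)=(D_4;1)$.}
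\label{table}
\end{table}

For simple $G$ this agrees with \cite[Thm.~1.4]{Fo}. Carlson and He phrase the classification as a procedure, which we also prove. A pair is \emph{irreducible} if no proper normal subgroup of $G$ is transitive on $G/K$, and \emph{virtually effective} if the action has finite kernel. The \emph{effective quotient} $(\bar G,\bar H)$ of $(G,H_S)$ is obtained by dividing both groups by the kernel of the action. Pairs are listed up to isomorphism and finite covers.

\begin{corollary}[{\cite[Thms.~1.3 and 1.4]{CH}}]\label{cor:CH}
Put $d=h(G/H_S)$.
\begin{enumerate}
\item If $G/K$ has the rational cohomology of an odd sphere, then $(G,K)$ is isotropy-formal. If it has that of $S^{\mathrm{even}}\times S^{\mathrm{odd}}$, then $(G,K)$ is isotropy-formal exactly when $N\ne W_K$. For $K=H_S$ there are no other isotropy-formal cases.
\item We have $N\ne W_{H_S}$ exactly when $w_0$ preserves $\fs$ and $w_0|_{\fs}\notin W_{H_S}$.
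\item The number $d$ is even. The pairs $(G,K)$, $(G,H_S)$, and $(\bar G,\bar H)$ are isotropy-formal simultaneously. They are so if $\pi_1(G/H_S)$ is infinite or $d=2$, and are not if $d\ge6$.
\item If $d=4$, then $G/H_S$ has the rational cohomology of $S^{\mathrm{even}}\times S^{\mathrm{odd}}$, and $(\bar G,\bar H)$ is irreducible exactly when it lies in the lower part of Table~\ref{table}. In that case the table gives the answer; otherwise the pair is not isotropy-formal.
\end{enumerate}
\end{corollary}

Sections~\ref{sec:red}--\ref{sec:formal} contain the complete proofs of these three statements. The table in \cite{CH} also lists sphere products with $K\ne H_S$, on which the procedure never lands. Section~\ref{sec:rest}, which is not needed for the main theorem, recovers these as well.

\begin{remark}[Sources]
The vector $v$, the group $H_S$, the description of $N$, and the Gysin sequence of $G/H_S\to G/L$ all appear in \cite[\S2.1]{CH}, partly following Onishchik~\cite{On}. The fixed-point count is due to Shiga--Takahashi~\cite{ST} and Goertsches--Noshari~\cite{GN}. Combining a Gysin sequence with hard Lefschetz is standard in Sasakian geometry~\cite{BG}, and the use of hard Lefschetz on Weyl group quotients is Stanley's~\cite{St}. Our contribution is to apply it to this bundle. It shows that $h(G/H_S)$ depends only on which nodes are marked, and so replaces the classification of homogeneous spaces by a count of short words.
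\end{remark}

\section{Reduction to a flag manifold}\label{sec:red}

We use three classical theorems.

\begin{itemize}
\item \emph{Borel's criterion} (\cite[IV.5.5, XII.3.4]{Bo60}, \cite[Prop.~3.1]{Go}). If a compact, connected Lie group with maximal torus $S$ acts smoothly on a closed manifold $X$, then $h(X^S)\le h(X)$, with equality if and only if the action is equivariantly formal.

\item \emph{Flag manifolds} (\cite{Bo54}, \cite[Ch.~8]{Be}, \cite[\S7.1]{BB}). The invariant $2$-form $\omega(x,y)=\langle v,[x,y]\rangle$ on the adjoint orbit $G/L$ is K\"ahler for a suitable complex structure. The cohomology of $G/L$ lies in even degrees, and
\begin{equation}\label{eq:poincare}
p_v(q)=\sum_w q^{\ell(w)}=\frac{\prod_i[d_i]}{\prod_i[d'_i]},
\end{equation}
where $w$ runs over the shortest representatives of $W/W_v$, and $d_i$, $d_i'$ are the degrees of the reflection groups $W$, $W_v$.

\item \emph{Hard Lefschetz} \cite[Ch.~0, \S7]{GH}. On a compact K\"ahler manifold of complex dimension $D$, multiplication by the K\"ahler class $H^k\to H^{k+2}$ is injective for $k\le D-1$ and surjective for $k\ge D-1$.
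\end{itemize}

\subsection{The fixed-point set}

\begin{lemma}\label{lem:fixed}
We have $h\big((G/K)^S\big)=2[N:W_K]$ and $|N|=\eps|W_v|$.
\end{lemma}

\begin{proof}
A coset $gK$ is fixed by $S$ if and only if $g^{-1}Sg\le K$. By conjugacy of maximal tori in $K$, this means $g\in N_G(S)K$. So the fixed set is $N_G(S)/N_K(S)$, a disjoint union of $[N:W_K]$ copies of $Z_G(S)/S$. The latter is a compact, connected Lie group of rank one, so its total Betti number is $2$.

By conjugacy of maximal tori in $Z_G(S)$, every element of $N$ is induced by an element of $W$. Thus $N$ is the image in $\mathrm{GL}(\fs)$ of $\widetilde N=\{w\in W:wv=\pm v\}$. The index of $W_v$ in $\widetilde N$ is $2$ if $-v\in Wv$ and $1$ otherwise. The only possible nontrivial element of the kernel of $\widetilde N\to N$ is the reflection in $\fs$, which lies in $W$ exactly when $v$ is parallel to a root.
\end{proof}

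\subsection{The circle bundle}

Since $v$ is central in $\fl$, it is orthogonal to $[\fl,\fl]$. Hence the Lie algebra of $H_S$ is $\fh=\fl\cap v^\perp$, the quotient $L/H_S$ is a circle, and $W_{H_S}=W_L=W_v$.

\begin{lemma}\label{lem:gysin}
We have $h(G/H_S)=2b$.
\end{lemma}

\begin{proof}
The left-invariant $1$-form $\langle v,-\rangle$ on $G$ is right $L$-invariant and vanishes on $\fh$. Up to scale, it therefore descends to a connection on the principal circle bundle $G/H_S\to G/L$, with curvature $-\omega$. So the real Euler class is a nonzero multiple of the K\"ahler class $[\omega]$. By the Gysin sequence, $h(G/H_S)$ is the sum of the dimensions of the kernel and cokernel of multiplication by $[\omega]$ on $H^*(G/L;\R)$, and these two dimensions are equal.

By hard Lefschetz, the maps $H^0\to H^2\to H^4\to\cdots$ are injective up to the middle and surjective afterward. The dimensions of their cokernels, together with $\dim H^0$, therefore telescope to the largest Betti number $b$.
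\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The rational cohomology of $K/S$ has dimension $|W_K|$. It is generated by Chern classes of line bundles associated to characters of $S$, and these bundles extend over $G/S$. The Leray--Hirsch theorem gives $h(G/S)=|W_K|\,h(G/K)$, and likewise $h(G/S)=|W_v|\,h(G/H_S)$. With the two lemmas, this yields
\begin{equation}\label{eq:main}
h(G/K)=2b\,\frac{|W_v|}{|W_K|}=\frac b\eps\cdot2[N:W_K]=\frac b\eps\cdot h\big((G/K)^S\big).
\end{equation}
Now apply Borel's criterion.
\end{proof}

\section{Flag manifolds with small Betti numbers}\label{sec:small}

\begin{proposition}\label{prop:small}
We have $b=1$ if and only if the marked diagram is empty or lies in the upper part of Table~\ref{table}, and $b=2$ if and only if it lies in the lower part.
\end{proposition}

\begin{proof}
The polynomials in the table come from \eqref{eq:poincare} and visibly have the stated largest coefficients. Conversely, suppose $b\le2$.

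The elements $w\ne1$ counted in \eqref{eq:poincare} are those whose reduced words all end in a marked node; call them \emph{minimal}. Any two reduced words for an element are related by braid moves \cite[Thm.~3.3.1]{BB}. The words written below admit no moves except commutations, so their minimality and distinctness can be seen by inspection.

The minimal elements of length one are the marked nodes, so there are at most two marks. If there are none, then $p_v=1$.

\smallskip\noindent\emph{Two marks $i,j$.}
In length two we have $xi$ for each neighbor $x$ of $i$, $xj$ for each neighbor $x$ of $j$, and also $ij$ if $i$ and $j$ are not adjacent. So either $\{i,j\}$ is a whole component of rank two, or one of the marks is an isolated node. In the second case $p_v=p_X\cdot(1+q)$, where $X$ is the other marked component. The polynomial $p_X$ is nonconstant, and its coefficients are positive up to its degree, so they must all equal $1$. By the remaining cases, $X$ then lies in the upper part.

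\smallskip\noindent\emph{One mark $i$, with at least two neighbors.}
Each neighbor $x$ gives a minimal word $xi$, so there are exactly two neighbors $j,k$. In length three we have $jki$. We also have $lji$ for each neighbor $l\ne i$ of $j$, and $iji$ if the edge $ij$ is multiple, and similarly with $k$ in place of $j$. At most one of these additional words can occur.

If none does, the diagram is $(A_3;2)$. If it is $iji$, the diagram is $(B_3;2)$ or $(C_3;2)$. If it is $lji$, then $ijki$ and $ljki$ are minimal of length four. A third such word would be $xlji$ if $l$ had a neighbor $x\ne j$, or $jlji$ if the edge $jl$ were multiple. So the diagram is $(A_4;2)$.

\smallskip\noindent\emph{One mark, at an end node or an isolated node.}
The table contains all of these in types $A$, $F$, $G$, as well as the first nodes in types $B$, $C$, $D$. For $(B_r;r)$, $(C_r;r)$, and $(D_{r+1};r+1)$ we have $p_v=\prod_{i=1}^r(1+q^i)$. The coefficient of $q^5$ is $3$ when $r\ge5$, and the cases $r\le4$ are in the table. In type $E$, formula \eqref{eq:poincare} gives
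\[
\begin{array}{ll@{\qquad}ll}
(E_6;1): & [9](1+q^4+q^8), & (E_6;2): & [12](1+q^4)(1+q^3+q^6),\\[2pt]
(E_7;7): & [14](1+q^5)(1+q^9), & (E_8;8): & [30](1+q^{10})(1+q^6+q^{12}+q^{18}),
\end{array}
\]
with $b=3,6,3,8$ respectively. Every other end-marked diagram of type $E$ contains $(E_6;1)$ or $(E_6;2)$, and words minimal for a subdiagram remain minimal. So type $E$ does not occur.
\end{proof}

\section{The isotropy-formal pairs}\label{sec:formal}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Since $1\le\eps\le\min(b,2)$, the pair is isotropy-formal when $b=1$ and is not when $b\ge3$. It remains to decide when $\eps=2$ in the lower part of the table. If $v$ has a nonzero central component, then $-v\notin Wv$ and $\eps=1$, so assume $v\in[\fg,\fg]$. As $v$ is dominant, $-v\in Wv$ if and only if $-w_0v=v$. We find $\eps=1$ in the following cases.
\begin{itemize}
\item For $(A_4;2)$, $(D_5;5)$, and $(A_r;1)\sqcup(A_1;1)$ with $r\ge2$, the involution $-w_0$ moves a mark.
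\item For $(B_3;2)$, $(C_3;2)$, $(F_4;1)$, and $(F_4;4)$, the vector $v$ is parallel to a dominant root.
\item For $(A_2;1,2)$, we have $-w_0v=v$ only if $v$ is parallel to the highest root.
\end{itemize}
In every other row $\eps=2$. For $(D_r;1)$, the vector $v=e_1$ is conjugate to $-v$ and is not parallel to a root. In the remaining rows $w_0=-1$ on the marked factors. There $v$ is either $(1,\dots,1)$ in rank three or four, or has two nonzero simple components, or is interior to a chamber of $C_2$ or $G_2$, where all roots lie on walls. None of these vectors is parallel to a root.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CH}]
\emph{1.} By \eqref{eq:main}, $h(G/K)=2$ forces $b=\eps$. If $h(G/K)=4$, then $b=\eps$ exactly when $[N:W_K]=2$. If $(G,H_S)$ is isotropy-formal, then $d=2\eps$ is $2$ or $4$.

Now a corank-one quotient $G/K$ is a closed, orientable manifold of odd dimension, so its even and odd cohomology have equal dimension. If $h=2$, it is a rational odd sphere. If $h=4$, the even part has a basis $1,x$, with $x^2=0$ for degree reasons. By Poincar\'e duality the odd part has a basis $y,xy$, so the ring is that of $S^{\mathrm{even}}\times S^{\mathrm{odd}}$.

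\emph{2.} If $N\ne W_{H_S}$, then $\eps=2$, so $w_0v=-v$ and $\widetilde N=W_v\cup w_0W_v$. Hence $w_0$ preserves $\fs$ and $w_0|_\fs\notin W_{H_S}$. The converse is immediate.

\emph{3.} We have $d=2b$. An ideal of $\fg$ lies in $\fh=\fl\cap v^\perp$ exactly when it is orthogonal to $v$. Thus $\bar\fg$ is the sum of the marked simple factors and $\R v_0$, where $v_0$ is the central component of $v$. All three pairs have the same vector $v$, the same $b$, and the same $\eps$, so Theorem~\ref{thm:criterion} gives the same answer for each, and settles $d=2$ and $d\ge6$.

The group $\pi_1(G/H_S)$ is a quotient of $\pi_1G$, so is finitely generated abelian. If it is infinite, then $H^1(G/H_S;\R)\ne0$, and the Gysin sequence gives $[\omega]=0$. Then $G/L$ is a point and $d=2$.

\emph{4.} The cohomology was found in part~1. We may assume the pair is effective. A normal subgroup with Lie algebra $\mathfrak a$ is transitive exactly when $\mathfrak a+\fh=\fg$, that is, when the ideal $\mathfrak a^\perp$ meets $\fh^\perp=\R v\oplus[v,\fg]$ trivially.

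If $v_0=0$, then $\fg$ is semisimple and every simple factor meets $[v,\fg]$ nontrivially, so the pair is irreducible. By Proposition~\ref{prop:small} it is in the lower part of the table, whose second column simply records $(\fg,\fl\cap v^\perp)$.

If $v_0\ne0$, the pair is not in the table, whose groups $\bar G$ are semisimple. As $b=2$, the vector $v$ is not central, so $v_0\notin\fh^\perp$ and the proper subgroup $[G,G]$ is transitive. The pair is therefore reducible, and it is not isotropy-formal because $\eps=1<b$.
\end{proof}

\section{The other products of rational spheres}\label{sec:rest}

Formula \eqref{eq:main} also yields the classification of sphere products that \cite{CH} uses as a tool. Call $K$ \emph{regular} if $T>S$ can be chosen to normalize it, and choose $T$ so when possible. Then $\fk_\C$ is the sum of $\fs_\C$ and some root spaces of $G$. Their coroots lie in $\fs$, so $K\le H_S$. A semisimple $K$ that centralizes a nonzero vector of $\fg$ is regular.

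\begin{theorem}[{\cite[\S\S1, 3, 4]{CH}}]\label{thm:rest}
The irreducible pairs for which $G/K$ has the rational homotopy type of $S^m\times S^n$, with $m\ge2$ even and $n\ge3$ odd, are the following.
\begin{enumerate}
\item[(i)] The pairs in the lower part of Table~\ref{table}.
\item[(ii)] Products of two irreducible pairs whose quotients are rational spheres of dimensions $m$ and $n$.
\item[(iii)] $(\SU(3),\U(1))$, $(\Sp(2),\U(1))$, and $(G_2,\U(1))$ with $\U(1)$ tangent to a coroot; $(\Sp(3),\Sp(1)^2)$; and $(\SO(2r+1),\SO(2r-2))$ for $r\ge3$.
\item[(iv)] $(\SO(6),\SO(3)^2)$ and $(\SO(7),\SO(3)^2)$.
\item[(v)] $(\Sp(3),\Sp(1)\times\SU(2))$ with $\SU(2)<\Sp(2)$ irreducible on $\C^4$; $(\Sp(3),\SO(3)\cdot\Sp(1))$; $(\Sp(r)\times\Sp(2),\Sp(r-1)\times\Delta\Sp(1)\times\Sp(1))$ for $r\ge2$; and the two pairs $(G_2\times\Sp(2),\SU(2)\cdot\Delta\Sp(1)\cdot\Sp(1))$.
\end{enumerate}
Those in \textup{(ii)--(iv)} are isotropy-formal and those in \textup{(v)} are not.

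The reducible, virtually effective such pairs are the $(G\times P,K\cdot\Delta P)$, where $(G,K)$ is listed above and $P\le Z_G(K)$ is connected, of rank one, and not contained in $K$. Such a $P$ exists exactly when $K$ is regular. The new pair depends only on $(G,K)$ and the Lie algebra of $P$, and is isotropy-formal exactly when $K\ne H_S$.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Numerical constraints}

Let $\deg$ denote the multiset of degrees of a Weyl group acting on its Cartan subalgebra. The rational homotopy exact sequence of $K\to G\to G/K$ gives the identity
\[
\deg W\sqcup\{m/2\}=\deg W_K\sqcup\{m,(n+1)/2\}
\]
used by Onishchik and Kamerich~\cite{On,Ka}. So the corank is one, $|W|/|W_K|=n+1$, and $(n+1)/2\le c$, the largest degree of $W$. Putting $h(G/K)=4$ in \eqref{eq:main} gives
\begin{equation}\label{eq:four}
2|W_K|=b|W_v|,\qquad b\in\{\eps,2\eps\},\qquad |Wv|=b(n+1)/2\le bc.
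\end{equation}
(Fok~\cite{Fo} also bounds the candidates by a degree estimate.) In particular, \emph{either $v$ appears in Table~\ref{table}, or $b=4$, $\eps=2$, and $W_K=N$}. Conversely, for semisimple $G$ the first equation gives $G/K$ the cohomology ring of a sphere product, and hence its rational homotopy type. This shows that the pairs found below do occur, and Theorem~\ref{thm:list} gives their isotropy-formality.

Until \S\ref{sec:reducible}, let $(G,K)$ be irreducible. Since $H^1(G/K;\R)=0$, the subgroup $[G,G]$ is transitive, so $G$ is semisimple.

Suppose $\fg=\fg_1\oplus\fg_2$ with $v\in\fg_1$ and $\fg_2\ne0$. Then $\fs$ contains the Cartan subalgebra of $\fg_2$, so the two summands share no nonzero $\fs$-weight, and $\fk=\fk_1\oplus\fk_2$. Irreducibility gives $\fk_2\ne\fg_2$. Both factor spaces then have $h\ge2$, hence $h=2$. This is (ii), and \eqref{eq:main} for the first factor gives $b=\eps$. From now on every simple factor is marked.

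If $K$ is regular, then $2=b[W_v:W_K]$. Either $K=H_S$, which is (i), or $b=1$ and $\chi(H_S/K)=2$. In the second case $H_S$ is one of the simple groups $\bar H$ in the upper part of the table. By Borel~\cite{Bo49}, the only connected pairs with simple ambient group and $\chi=2$ are locally $(\SO(2k+1),\SO(2k))$ and $(G_2,\SU(3))$. This gives (iii).

If $K$ is not regular, then some root space of $K$ is not a root space of $G$. So two distinct roots $\beta,\beta'$ of $G$ restrict to the same root of $K$. They are linearly independent, and
\begin{equation}\label{eq:difference}
v\ \text{is parallel to}\ \beta-\beta'.
\end{equation}
Thus $G$ has at most two simple factors.

\subsection{The irregular case with two simple factors}

Here $\beta$ and $\beta'$ lie in different factors, and $\pm(\beta,\beta')$ are the only pairs of roots with equal restrictions. So $\fk$ contains a diagonal $\mathfrak{su}(2)$ with root vector $X_\beta+X_{\beta'}$, and its other root spaces belong to roots of $G$ orthogonal to $v$. Neither factor is $\mathfrak{su}(2)$, since $\fk$ would project onto it and the other factor would be transitive.

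Hence $p_v=p_1p_2$, where each $p_i$ has degree at least $3$ and positive coefficients. This gives $b\ge4$. So $b=4$, which forces $p_i=[k_i]$ with $\min(k_1,k_2)=4$. By Proposition~\ref{prop:small}, each of $\beta,\beta'$ is a short root of $B_r$, a long root of $C_r$, or a root of $G_2$.

Since $W_K=N$ contains $W_v$, all roots orthogonal to $v$ occur in $K$. This excludes $\beta=e_1$ in $B_r$, for then $\fk_\C$ would contain $[X_\beta+X_{\beta'},X_{e_2}]$, a root vector for $e_1+e_2$. The same holds for $\beta'$. So $G$ is $\Sp(r)\times\Sp(2)$ or $G_2\times\Sp(2)$, and $\fk$ is generated by $\fh$ and the diagonal $\mathfrak{su}(2)$, which is unique up to conjugation by $T$. These are the non-simple pairs in (v).

\subsection{The irregular case with $G$ simple}

In rank two one always has $b|W_v|=2$, so \eqref{eq:four} makes $K$ a torus, which is regular. Thus $r=\operatorname{rk}G\ge3$. We first narrow down $v$ using \eqref{eq:four} and \eqref{eq:difference}.
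\begin{itemize}
\item In type $A_r$, the nonzero coordinates of $v$ are proportional to $(1,-1)$, $(2,-1,-1)$, or $(1,1,-1,-1)$. The first two have $\eps=1$ and are not in the table. The third has $|Wv|=6\binom{r+1}4$, which exceeds $4c=4(r+1)$ unless $r=3$. This leaves $(D_3;1)$.
\item In types $B_r$, $C_r$, $D_r$ with $r\ge5$, the vector $v$ has $k\le4$ nonzero coordinates. If $k\ge2$, it is not in the table, so it is not parallel to a root. Then $|Wv|$ is at least $8\binom r2$, $8\binom r3$, or $16\binom r4$, each larger than $8r\ge4c$. So $v=e_1$.
\item In the remaining types, the nonzero orbits with $|Wv|\le4c$ have the following sizes:
\[
B_3,C_3:\ 6,8,12,24;\qquad B_4,C_4:\ 8,16,24,32;\qquad D_4:\ 8,24;
\]
\[
F_4:\ 24;\qquad E_6:\ 27;\qquad E_7:\ 56;\qquad E_8:\ \text{none}.
\]
Those in type $E$ have $b=3$. Those of size $24$ in $B_4$, $C_4$, $D_4$ are root directions not in the table. Both kinds are excluded.
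\end{itemize}
Four cases remain.

\smallskip\noindent\emph{The case $v=e_1$, $r\ge4$.}
Here $b=\eps$, so $W_K$ is a reflection subgroup of index two in $N=W(B_{r-1})$. Being normal, it is generated by one conjugacy class of reflections, and so it is $W(D_{r-1})$. The roots of $K$ are thus parallel to the $e_i\pm e_j$ with $i,j>1$. Each is the restriction of only one root of $G$, so $K$ is regular.

\smallskip\noindent\emph{Rank three.}
By \eqref{eq:four}, $|W_K|$ is $4$ or $6$, so $K$ has type $A_1A_1$ or $A_2$. A subgroup of $\SO(6)$, $\SO(7)$, or $\Sp(3)$ is determined, up to automorphism, by its action on the defining representation. For $A_2$ the only possibility is $\SU(3)<\U(3)$, which is regular. For $A_1A_1$, write $(i,j)$ for the tensor product of the irreducible representations of dimensions $i$ and $j$. Omitting trivial summands, the possibilities are
\[
\begin{array}{lllll}
\text{orthogonal:} & (2,2), & 2(2,1)+(1,3), & (2,2)+(3,1), & (3,1)+(1,3);\\
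\text{symplectic:} & (2,1)+(1,2), & 2(2,1)+(1,2), & (4,1)+(1,2), & (3,2).
\end{array}
\]
The first two in each row commute with a circle, so are regular. The representation $(2,2)+(3,1)$ has $v=(1,1,1)$ and violates \eqref{eq:four}. The representation $(3,1)+(1,3)$ has $v=e_1$ and gives (iv). The last two symplectic ones have $v=(3,1,0)$ and $v=(2,1,1)$. For both, $|W_v|=2$ and $p_v=[4][6]$, so $b=4$. They are the two simple pairs in (v).

\smallskip\noindent\emph{Types $B_4$ and $C_4$, with $|Wv|=16$ or $32$.}
Here \eqref{eq:four} gives $|W_K|=24$, so $K$ has type $A_3$ or $G_2A_1$. The latter has no locally faithful orthogonal representation of dimension $9$ and no symplectic one of dimension $8$. The former acts as $\SO(6)$ or $\SU(4)$, and both are regular.

\smallskip\noindent\emph{Type $F_4$, with $v$ a root.}
Here $W_K=W_v$, so each root $\lambda$ of $K$ is parallel to a root $\gamma\perp v$, and conversely. The $\mathfrak{su}(2)$ of $\lambda$ lies in the subalgebra whose roots are those in the plane of $v$ and $\gamma$, which has type $A_1A_1$ or $C_2$. So $\lambda=\pm\gamma$, except possibly in $C_2$ with $v=2e_1$, $\gamma=2e_2$, and $\lambda=\pm\gamma/2$. In that event $\mathfrak{su}(2)$ would act symplectically on $\C^4$ with weights $2,0,0,-2$, which is impossible.

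Thus the semisimple groups $K$ and $H_S$ have the same roots on $\fs$. The module $\fg$ has the same character for both, hence the same number of trivial summands. As $H_S$ centralizes $v$, the group $K$ also centralizes a nonzero vector, so is regular.

\subsection{The reducible case}\label{sec:reducible}

The following description is standard~\cite{On,Kr}. Let $(\widehat G,\widehat K)$ be reducible and virtually effective. Let $G$ be a minimal transitive connected normal subgroup, and put $K=(G\cap\widehat K)^0$, so that $(G,K)$ is listed above. After passing to a cover, $\widehat G=G\times P_0$ and $\widehat K=K\cdot P'$, where the connected group $P'$ commutes with $K$ and finitely covers $P_0$. Let $P$ be the projection of $P'$ to $G$.

If $(x,y)\in P'$ and $x\in K$, then $(1,y)\in\widehat K$. These elements $(1,y)$ form a normal subgroup of $\widehat G$, which is finite by virtual effectiveness. So $P'\to P$ is a finite covering and $P\cap K$ is finite. Consequently $P$ has rank one, $K$ is regular, and the pair is $(G\times P,K\cdot\Delta P)$ up to covers.

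Conversely, a regular $K$ centralizes $v$, so such a $P$ exists, and any such $P$ gives a reducible, virtually effective pair with quotient $G/K$. Up to covers the pair depends only on the image of $P$ in $N_G(K)^0/K$. This group has rank one, so its closed, connected subgroups of a given dimension are conjugate.

Take $T$ to be the product of $S$ and a maximal torus of $P$. The normal vector of the new pair is $(v,u)$ with $u\ne0$. If $P$ is a circle, this vector has a nonzero central component. Otherwise the marked diagram gains a component $(A_1;1)$. In that case $Z_G(S)$ is nonabelian, so $v$ is parallel to a root, and the old diagram is not $(A_r;1)$ with $r\ge2$. In both cases Theorem~\ref{thm:list} says that the new pair is isotropy-formal exactly when $b=1$. Since $2=b[W_v:W_K]$, this means $K\ne H_S$. \qed

\begin{remark}
In the row $X\sqcup(A_1;1)$ we always have $K=H_S$. The corresponding row of the table in \cite{CH} records a larger $H_S$ for certain diagonal circles, but the diagonal $\Sp(1)$ named there is not regular. For example, the diagonal circle in $\Sp(1)^2$ has $L=T$ and $H_S=S$. This does not affect the isotropy-formality column of that table. It matters only when that entry is used to apply the last assertion of Theorem~\ref{thm:rest}.
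\end{remark}

\end{document}
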